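\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newcommand{\N}{\mathbb N}
\newcommand{\rr}{\tilde r}
\newcommand{\setm}{\setminus}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}

\title{Online size Ramsey numbers for two long paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two players, Builder and Painter, play on $K_\N$. Builder presents edges one by one and Painter immediately makes each of them red or blue. The online size Ramsey number $\rr(P_k,P_n)$ is the least number of edges that Builder needs in order to force a red path on $k$ vertices or a blue path on $n$ vertices. We prove that $\rr(P_k,P_n)\le 5n/3+8k/3-4$, which improves the bound $5n/3+12k$ of Bednarska-Bzd\c ega. We also show that $\rr(P_k,P_n)\ge 3n/2+k-O(\sqrt n)$ for $n\ge k\ge5$, and that $\rr(P_n,P_n)\ge 2.501n$ for large $n$. The last bound answers a question of Conlon in the negative.
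\end{abstract}

\section{Introduction}

Let $P_t$ be the path on $t$ vertices. The game $\tilde R(P_k,P_n)$ is played on the complete graph $K_\N$, whose edges are initially uncoloured. A round consists of Builder pointing at an uncoloured edge and Painter giving it one of two colours, red or blue. The play stops as soon as a red $P_k$ or a blue $P_n$ appears. The \emph{online size Ramsey number} $\rr(P_k,P_n)$ is the least $t$ such that Builder can make this happen within $t$ rounds, whatever Painter does.

Grytczuk, Kierstead and Pra\l at \cite{gkp} proved that $\rr(P_k,P_n)\le 2n+2k-7$ for $k,n\ge2$. Cyman, Dzido, Lapinskas and Lo \cite{cdll} showed that
\begin{equation}\label{old}
\rr(P_k,P_n)\ge \frac32n+\frac12k-\frac72\qquad\text{for } n\ge k\ge5.
\end{equation}
If $k$ is small compared with $n$, more is known. Bednarska-Bzd\c ega \cite{bb} obtained the upper bound $5n/3+12k$ for $k\ge5$. Its leading term is optimal: Mond and Portier \cite{mp} proved the lower bound $5n/3+k/9-4$ for $k\ge10$, and Adamska and Adamski \cite{aa} proved the lower bound $5n/3-2$ for $k=9$. Thus $\rr(P_k,P_n)=(5/3+o(1))n$ whenever $9\le k=o(n)$.

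Our subject is the dependence on $k$. First we reduce the coefficient $12$ to $8/3$.

\begin{theorem}\label{upper}
For all $k,n\ge2$,
$$\rr(P_k,P_n)\le \frac53n+\frac83k-4.$$
\end{theorem}

This is better than the bound of \cite{gkp} for $n>2k+9$. The proof, given in Section \ref{secupper}, refines the first two stages of the strategy in \cite{bb} so that the third stage is no longer needed. As in \cite{gkp}, Builder ends with a red path and a blue path which together cover too many vertices for both to be short.

In the diagonal case, the published bounds known to us are $2n-3\le\rr(P_n,P_n)\le4n-7$. Computations \cite{gkp,pr1,pr2} show that $\rr(P_n,P_n)=\lfloor 5n/2\rfloor-5$ for $4\le n\le9$, and Conlon asked whether such a bound is valid in general.

\begin{question}[\cite{con}]\label{conlon}
Is $\rr(P_n,P_n)\le\lfloor 5n/2\rfloor-5$ for every $n\ge4$?
\end{question}

We show that the answer is negative, even asymptotically.

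\begin{theorem}\label{lower}
Let $n\ge k\ge5$. Then
$$\rr(P_k,P_n)\ge\frac32n+k-O(\sqrt n).$$
If in addition $k\ge4n/5$, then
$$\rr(P_k,P_n)\ge\Big(\frac32+\frac1{900}\Big)n+k-O(\sqrt n).$$
In particular, $\rr(P_n,P_n)\ge2.501n$ for all sufficiently large $n$.
\end{theorem}

We prepare Painter's strategy in Section \ref{sectools} and prove the theorem in Section \ref{seclower}. Some ingredients are adapted from Mond and Portier \cite{mp}: our core vertices, leaves and buds correspond to their central, outer and terminal vertices. Potential functions were used for this game in \cite{mp} and \cite{aa}. In those papers the basic strategies keep all red paths of bounded length, whereas our Painter chooses a moment at which she lets a red core grow to almost $k$ vertices.

We do not determine the optimal constants. By symmetry and \cite{mp}, the coefficient $8/3$ in Theorem \ref{upper} cannot be replaced by a number below $5/3$, and we do not know whether $5/3$ suffices. The constant $1/900$ is not optimised, and the asymptotic value of $\rr(P_n,P_n)$ remains open.

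\section{Preliminaries}

We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of a graph $G$. A single vertex counts as a path of either colour. All constants hidden in the $O$-notation are absolute.

At any moment of the game, $R$ and $B$ denote the graphs on $\N$ formed by the red and by the blue edges. The \emph{blue degree} of a vertex $v$, denoted by $d(v)$, is its degree in $B$. We put
$$\mu=\sum_C\big(e(C)-v(C)+1\big),$$
where $C$ runs over the components of $R$. A round increases $\mu$ by one if it closes a red cycle, and otherwise leaves it unchanged.

For a finite set $S\subseteq\N$ we use three parameters.
\begin{itemize}
\item $\sigma(S)$ is the number of blue edges with no end in $S$.
\item $s(S)$ is the number of vertices outside $S$ of blue degree at least 2.
\item $\eta(S)=\sum_{v\in S}d(v)-e(B)$. Equivalently, $\eta(S)+\sigma(S)$ is the number of blue edges with both ends in $S$.
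\end{itemize}

\begin{proposition}\label{paths}
Let $S,Z\subseteq\N$ be finite.
\begin{enumerate}[(i)]
\item Every blue path has at most $2|S|+\sigma(S)$ edges.
\item If every component of $R-Z$ has at most $a$ vertices and is joined to $Z$ by at most one red edge, then every red path has at most $|Z|+2a$ vertices.
\end{enumerate}
\end{proposition}

\begin{proof}
At most $2|S|$ edges of a path meet $S$, which gives (i). In (ii), every component of $R-Z$ met by a red path contains an end of that path.
\end{proof}

\section{Proof of Theorem \ref{upper}}\label{secupper}

In this section Builder may ask about an edge that is already coloured. We count this as a round in which Painter repeats the colour, so we can only overestimate the length of the game.

A \emph{comb} on a finite set $V$ consists of a red path $Q=q_1\ldots q_h$, possibly empty, and a family of non-empty, vertex-disjoint blue paths, called \emph{teeth}, with the following properties.
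\begin{enumerate}[(i)]
\item $V$ is the set of all vertices of $Q$ and of the teeth.
\item Every tooth either is disjoint from $Q$, in which case it is \emph{loose}, or meets $Q$ in exactly one vertex. This vertex is an end of the tooth and is called its \emph{root}.
\item The roots form a final segment of $q_1\ldots q_h$, possibly empty.
\item All vertices of $Q$ are roots, or at most one tooth is loose.
\end{enumerate}
If there are $t$ teeth and $t_1$ of them consist of a root only, then the \emph{weight} of the comb is
$$f=2t-t_1+k-1-h.$$

Let $T$ be a loose tooth with an end $y$, and assume that $Q$ is empty or $q_h$ is a root. Builder \emph{tests} $T$ as follows. If $Q$ is empty, he puts $Q=y$ without playing. Otherwise he selects $q_hy$.
\begin{itemize}
\item If $q_hy$ is red, he appends $y$ to $Q$.
\item If $q_hy$ is blue, he uses it to join $T$ and the tooth $T'$ rooted at $q_h$ into one tooth. If $v(T')=1$, the new tooth has the root $q_h$. If $v(T')>1$, he removes $q_h$ from $Q$, and the new tooth is loose.
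\end{itemize}
A test increases neither the number of loose teeth nor the number of non-roots on $Q$, and it yields a comb on $V$. Each outcome decreases the weight by at least one.

\begin{lemma}\label{comb}
Suppose that the board contains a comb on $V$ of weight $f$, with at least one tooth and with $h<k$. Within $f-1$ rounds Builder can obtain a red $P_k$ or a comb on $V$ with exactly one tooth.
\end{lemma}

\begin{proof}
As long as $h<k$ and there are at least two teeth, Builder proceeds as follows.

\step{Case 1.} There is a loose tooth.

If $Q$ is non-empty, then by (iv) it contains a root, so $q_h$ is a root by (iii). Builder tests a loose tooth.

\step{Case 2.} There is no loose tooth.

Builder takes the root $q_i$ with the least index and deletes it from its tooth, leaving it on $Q$. The tooth becomes loose or disappears. No round is played, the weight does not increase, and we still have a comb on $V$, since at most one tooth is loose.

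\smallskip
Case 2 reduces the number of roots, so it occurs only finitely many times in a row. The weight is always at least 1: we have $2t-t_1\ge t\ge1$, and $h=k$ can occur only at the last step, with $t\ge2$. Since every round decreases the weight, the process ends within $f-1$ rounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Put $N=n+k-1$. Builder plays in two stages, stopping if he wins earlier.

\step{Stage 1.} Starting with the empty comb, Builder repeats the following step $N$ times: he adds a new vertex as a one-vertex loose tooth and tests it. By induction, after each step all vertices of $Q$ are roots, every rooted tooth has one or two vertices, and every loose tooth has three. The first step needs no round, so the stage lasts at most $N-1$ rounds.

Let $t_i$ be the resulting number of teeth on $i$ vertices. Then $h=t_1+t_2$ and $t_1+2t_2+3t_3=N$, so the weight is
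$$f=t_2+2t_3+k-1\le\frac23N+k-1.$$

\step{Stage 2.} Builder applies Lemma \ref{comb}. If no red $P_k$ appears, then the only remaining tooth has at least $N-(k-1)=n$ vertices.

\smallskip
The total number of rounds is at most
$$(N-1)+(f-1)\le\frac53N+k-3<\frac53n+\frac83k-4.\qedhere$$
\end{proof}

\section{Tools for Painter}\label{sectools}

From now on $n\ge k\ge5$ and $m=\lceil\sqrt n\,\rceil+12$. Painter's strategy has an opening and an ending. We begin with the positions from which the ending can be played.

A pair $(S,Z)$ of disjoint finite sets of vertices is \emph{good} if
\begin{enumerate}[(G1)]
\item every component of $R[S]$ is joined to $\N\setm S$ by exactly one red edge;
\item every component of $R-Z$ has at most 12 vertices and is joined to $Z$ by at most one red edge.
\end{enumerate}
A good pair is \emph{safe} if moreover
$$2|S|+\sigma(S)\le n-2\qquad\text{and}\qquad |Z|\le k-6m.$$
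By Proposition \ref{paths}, the game is not over in a position with a safe pair.

\begin{lemma}\label{ending}
Suppose that $(S,Z)$ is a safe pair in some position. Then Painter can continue so that the whole game, including the rounds already played, lasts at least
$$k+n+\mu+\max\Big\{\frac{n+\eta(S)}2,\ e(B)-s(S)\Big\}-8m-2$$
rounds. All parameters here refer to the given position.
\end{lemma}

\begin{proof}
Call a component of $R$ \emph{large} if it has at least $m$ vertices, and \emph{small} otherwise. Let $X$ be the current set of vertices of large components, and put $K=k-6m$. The set $S$ will not change, but Painter will modify $Z$.

First she replaces $Z$ by $Z\cap X$. Then, as long as $|Z|<K$ and $Z\ne X\setm S$, she picks a component $D$ of $R[X\setm Z]$ not contained in $S$ and adds $V(D)\setm S$ to $Z$. Each such step adds at most 12 vertices, and what remains of $D$ consists of components of $R[S]$. Therefore, by (G1) and (G2), the following holds.
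\begin{itemize}
\item[$(*)$] $Z\subseteq X\setm S$, $|Z|<K+2m$, and every component of $R-Z$ has fewer than $2m$ vertices and is joined to $Z$ by at most one red edge.
\end{itemize}

\step{Stage 1.} This stage lasts while $|Z|<K$, so it may be empty. Painter colours an edge blue if and only if it meets $S$, and after each round she puts $Z=X\setm S$.

A round adds fewer than $2m$ vertices to $X$, and every component of $R-Z$ is a small component of $R$ or a component of $R[S]$. Hence $(*)$ is preserved. Since $\sigma(S)$ does not change, no blue $P_n$ appears in this stage.

\step{Stage 2.} Now $|Z|\ge K$, and $Z$ no longer changes. Painter colours an edge blue if and only if it meets the current set $W=S\cup(X\setm Z)$.

Each end of a new red edge lies in $Z$ or in a small component. If a small component gets joined to $Z$, then all its vertices enter $W$ and receive no further red edges. If two small components get joined, the new component has fewer than $2m$ vertices. Thus $(*)$ is preserved again.

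\smallskip
By $(*)$ and Proposition \ref{paths}, every red path has fewer than $K+6m=k$ vertices. So the game can end only in Stage 2, with a blue path $P$ on $n$ vertices. Consider this final position. Call a blue edge \emph{old} if it was present in the position given in the lemma. Every other blue edge meets $W$. Let $w=|V(P)\cap W|$ and let $u$ be the number of old edges outside $P$. The numbers $\mu$, $e(B)$, $\eta(S)$, $\sigma(S)$ and $s(S)$ keep their values from the given position.

There are at least $n-1+u$ blue edges. A large component $C$ satisfies $v(C)-1\ge(1-1/m)v(C)$, and by (G1) a small one satisfies $v(C)-1\ge|V(C)\cap S|$. Hence the number of red edges is at least
$$\Big(1-\frac1m\Big)(|Z|+|W|)+\mu\ge\Big(1-\frac1m\Big)(K+w)+\mu\ge k+w+\mu-8m.$$
So the game has lasted at least $k+n+\mu+(w+u)-8m-1$ rounds. It remains to estimate $w+u$ in two ways.

At most $\sigma(S)$ edges of $P$ have no end in $W$, and at least $\eta(S)+\sigma(S)-u$ have both ends there. Summing the degrees in $P$ over $V(P)\cap W$, we get $2w\ge n-1+\eta(S)-u$. Therefore
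$$w+u\ge\frac{n+\eta(S)}2-1.$$

Next, cut $P$ at the vertices of $W$ into at most $w+1$ edge-disjoint subpaths with no internal vertex in $W$. In each subpath all edges except possibly the first and the last are old, so its old edges are consecutive. A common vertex of two of them is counted by $s(S)$. Thus $P$ contains at most $w+1+s(S)$ old edges, that is,
$$w+u\ge e(B)-s(S)-1.\qedhere$$
\end{proof}

In the empty position the maximum in Lemma \ref{ending} equals $n/2$. The purpose of the opening is to reach a position in which the sum of $\mu$ and this maximum is larger by a linear term. Painter will keep two candidates $H\subseteq A$ for the set $S$. She will gain either through $\eta(A)$ early in the game or through $e(B)-s(H)$ later.

During the opening every vertex has one of ten \emph{roles}. Initially all vertices are \emph{singles}. Three further roles are \emph{hub}, \emph{core vertex} and \emph{centre}. Core vertices and centres are called \emph{inner}. Painter sometimes declares a vertex to be a \emph{child} of another one, its \emph{parent}. This relation is permanent, and the only red edge of a child goes to its parent. The table lists the roles other than hub, core vertex and centre, with the properties that Painter will maintain.

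\begin{center}
\begin{tabular}{l|l|c|c}
role & red neighbours other than children & children & blue degree\\ \hline
single & none & $\le3$ & $\ne1$\\
double & one, also a double & $\le3$ & $\ne1$\\
leaf & one, an inner vertex & $\le3$ & $\ne1$\\
tip & one, an inner vertex & $\le3$ & $\ge1$\\
mate & none & 0 & 1\\
twin & one, also a twin & 0 & 1\\
bud & one, its parent or an inner vertex & 0 & 1
\end{tabular}
\end{center}

Two doubles or two twins joined by a red edge are \emph{partners}. Let $H$ be the set of hubs, $Z$ the set of core vertices, and $A$ the set of all hubs, tips and buds. Painter will also maintain the following properties.
\begin{enumerate}[(P1)]
\item Every child is a bud or a hub, and all children of a hub are hubs.
\item A centre has at most three children, two red neighbours called its \emph{arms}, and at most one \emph{extra} red neighbour. It has no other red neighbours, and at most one of its red neighbours is in $Z$. If the extra neighbour exists, then it is in $Z$ and both arms are in $A$.
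\item An arm of a centre is a leaf or belongs to $A\cup Z$. Unless it is in $Z$, its only red neighbours are the centre and its own children.
\end{enumerate}

A centre is \emph{open} if it has a red neighbour outside $A$, and \emph{closed} otherwise. Core vertices and closed centres are called \emph{blocked}. Hubs, buds, tips, twins, leaves, doubles and open centres are called \emph{promotable}. Thus every vertex is a mate, a single, a blocked vertex or a promotable vertex. Painter uses two operations.

To \emph{fix} a vertex means to make it a core vertex. If it was a double, its partner becomes a leaf. If some centre now has two red neighbours in $Z$, then this centre is fixed as well. Centres are never joined by a red edge, so there are no further consequences.

To \emph{promote} a promotable vertex $u$ means the following.
\begin{itemize}
\item If $u$ is a hub, bud, tip or leaf, then $u$ and its children become hubs.
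\item If $u$ is a double or a twin, then its partner is fixed, and $u$ and its children become hubs.
\item If $u$ is an open centre, Painter first makes sure that it has a red neighbour in $Z$, by fixing an arm which is a leaf if necessary. Then all vertices in the component of $R-Z$ containing $u$ become hubs.
\end{itemize}

We can now define \emph{the opening}. When Builder selects an edge, Painter uses the first of the following rules which applies for some naming $u,v$ of its ends.
\begin{enumerate}[(R1)]
\item $v$ is a mate and $u$ is a bud or a hub. \emph{Blue.} Promote $u$; the vertex $v$ becomes a single.
\item $u$ and $v$ are mates. \emph{Red.} They become twins.
\item $v$ is a mate and $u$ is a twin. \emph{Red.} The vertex $u$ becomes a centre. Its two red neighbours are its arms (not its children) and become buds.
\item $v$ is a mate. \emph{Red.} The vertex $v$ becomes a bud and a child of $u$. If $u\notin Z$ and $u$ now has four children, fix $u$.
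\item $u$ is a twin and $v$ is inner. \emph{Red.} Fix $v$ if it is a centre. The vertex $u$ becomes a tip, and its partner becomes a bud and a child of $u$.
\item $u$ and $v$ are promotable and $v$ is not a centre. \emph{Blue.} Promote $u$ and then $v$.
\item $v$ is a single and $u$ is a hub, bud, tip, twin or leaf. \emph{Blue.} If $u$ is a leaf, it becomes a tip; otherwise promote $u$. If now $d(v)=1$, then $v$ becomes a mate if it has no children, and is fixed otherwise.
\item $v$ is blocked and $u$ is a hub, bud or tip. \emph{Blue.} Promote $u$.
\item $v$ is blocked and $u$ is a leaf or a double. \emph{Red.} Fix $u$.
\item $u$ is inner and $v$ is inner or a single. \emph{Red.} Fix those of $u,v$ that are centres. If $v$ is a single, it becomes a leaf.
\item $v$ is a single and $u$ is a single or a double. \emph{Red.} If $u$ is a single, both ends become doubles. Otherwise $u$ becomes a centre, whose arms are $v$ and the partner of $u$; both arms become leaves.
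\end{enumerate}

\begin{proposition}\label{structure}
The opening is well defined. After each of its rounds, the properties in the table and (P1)--(P3) hold, and the pairs $(H,Z)$ and $(A,Z)$ are good.
\end{proposition}

\begin{proof}
We use induction on the number of rounds. Edges at a mate are covered by (R1)--(R4). An edge from a promotable vertex is covered by (R5), (R6) or (R10) if its other end is promotable, by (R7), (R10) or (R11) if that end is a single, and by (R5) or (R8)--(R10) if that end is blocked. The remaining edges fall under (R10) or (R11). Promoting $u$ fixes at most one vertex, a red neighbour of $u$. So in (R6) the vertex $v$ is still promotable after $u$ has been promoted.

Hubs and buds never receive a new red edge. When any other vertex listed in the table receives an edge, the rules either preserve the properties in its row or give it a new role whose properties it has. An existing centre receives a red edge to a non-child without being fixed only as the vertex $v$ in (R9). It is then closed, so both its arms are in $A$ and $u$ is its first red neighbour in $Z$. Together with the definitions of fixing and promoting, this gives the table and (P1)--(P3).

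Each promotion of a non-hub turns into hubs the vertices of a red tree joined to the rest of $R$ by exactly one edge, whose other end is not a hub. This tree has at most 12 vertices, the largest case being a centre and two arms with three children each. Hence $H$ satisfies (G1). A component of $R[A]$ is a tip with its children, a bud, or a component of $R[H]$, so $A$ satisfies (G1) too.

Finally, a component of $R-Z$ which is not contained in $H$ consists of one vertex, two partners, or a centre with its arms outside $Z$, together with their children. In each case it has at most 12 vertices and at most one red edge to $Z$. This proves (G2).
\end{proof}

An inner vertex of blue degree 1 is called \emph{bad}. We divide the rounds with a blue answer into three classes. A round is \emph{neutral} if it follows (R1), or follows (R8) with $v$ bad before the round. It is \emph{ordinary} if it follows (R7), $u$ is a leaf and $v$ does not get fixed. All other blue rounds are \emph{special}.

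Independently of this division, a round is \emph{profitable} if it follows (R3), (R5) or (R6), or follows (R4) without fixing a tip, or follows (R7) with $u$ a twin.

Let $p$, $g$ and $x$ be the numbers of ordinary, special and profitable rounds played so far, and let $q$ be the number of vertices fixed in blue rounds. The next three lemmata hold after every round of the opening.

\begin{lemma}\label{count}
We have
\begin{enumerate}[(i)]
\item $e(B)-s(A)\ge e(B)-s(H)\ge p+g$;
\item $\eta(A)\ge x$;
\item $2|A|+\sigma(A)\le2p+6x$;
\item $q\le2g$ and $q\le2x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first inequality follows from $H\subseteq A$. The number $s(H)$ grows only when a vertex of blue degree 1 receives a blue edge and is not promoted. This happens only in neutral rounds, and only to the end $v$.

(ii) Tips and buds have positive blue degree, so $\eta(A)\ge\eta'$, where
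$$\eta'=\sum_{v\in H}d(v)+|A\setm H|-e(B).$$
Moving a vertex from $A\setm H$ to $H$ does not decrease its contribution to $\eta'$. In every blue round the contribution of $u$ grows by at least one, which makes up for the new edge. In (R6) the contribution of $v$ grows as well, and in (R7) the contribution of a twin $u$ grows by two. Rules (R3) and (R5) increase $\eta'$ by two. Rule (R4) increases it by one, or by zero if a tip is fixed. The other red rules do not affect it. Thus $\eta'\ge x$.

(iii) When an edge is coloured blue, one of its ends is promoted or becomes a tip. Hubs remain hubs, and a vertex becomes a tip at most once. Hence $\sigma(A)\le\tau$, where $\tau$ is the number of tips that have been fixed. We bound the increments of $2|A|+\tau$.

Promoting a centre adds at most two vertices to $A$, namely the centre and one arm, by (P2). Any other promotion adds at most one. So the increment is at most 6 in (R6), at most 4 in any other profitable round, and 2 in an ordinary round. Only two more kinds of rounds give a positive increment: (R4) with a tip being fixed gives 1, and (R7) with $u$ a leaf and $v$ being fixed gives 2. In both a vertex with children is fixed, and we charge the increment to the round in which this vertex got its first child. That round was a profitable round following (R4) or (R5), and it is charged at most once. This proves (iii).

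(iv) A blue round fixes at most two vertices, and it fixes none unless it is special. So $q\le2g$. A blue round that is not profitable can fix only the single $v$ in (R7). We charge $v$ to the red, profitable round in which it got its first child, and obtain $q\le2x$.
\end{proof}

The following lemma is the heart of the argument. What matters is that the coefficient of $p$ is smaller than 2.

\begin{lemma}\label{blue}
$\displaystyle 2|H|+\sigma(H)\le\frac{15p+76g}8$.
\end{lemma}

\begin{proof}
Let $\ell$ be the number of children whose parents lie outside $H\cup Z$. Let $\sigma'$ be the number of blue edges which have no end in $H$ or have an end that is a mate, a twin or a bud. Put
$$\Phi=16|H|+8\sigma'+7\,\#\{\text{mates and twins}\}+\#\{\text{buds}\}+6\ell+19\,\#\{\text{bad vertices}\}.$$
Since $\sigma'\ge\sigma(H)$, it is enough to prove that $\Phi\le15p+76g$. Initially $\Phi=0$. We make three observations.

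First, a vertex enters the class of mates, twins and buds only on receiving its first blue edge, in (R7). So $\sigma'$ can grow only in (R7), and only on account of the new edge.

Second, the other end of this first blue edge is from then on a tip, a hub or a core vertex. Hence the edge stops being counted by $\sigma'$ when a bud at its end becomes a hub. Turning a bud into a hub therefore increases $\Phi$ by at most $16-8-1=7$. When any other vertex becomes a hub together with its children, each of the at most three children also stops being counted by $\ell$. So $\Phi$ grows by at most $16+3(7-6)=19$.

Third, fixing a leaf, a double or a centre creates no bad vertex and does not increase $\Phi$.

It follows that a promotion increases $\Phi$ by at most $3\cdot19=57$ for a centre, by at most $16-14+19=21$ for a twin, and by at most 19 for any other vertex. Now we go through the rounds.

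\step{Red rounds.} Rules (R2) and (R9)--(R11) do not increase $\Phi$. In (R3) the change is $-21+2+19=0$, and in (R5) it is at most $-14+1+6<0$. In (R4) it is at most $-7+1+6=0$ if no vertex is fixed, and at most $-7+1-18+19<0$ otherwise.

\step{Neutral rounds.} In (R1) the change is at most $7-7=0$. In (R8) the vertex $v$ stops being bad, so the change is at most $19-19=0$.

\step{Ordinary rounds.} There is one new blue edge and at most one new mate, so the change is at most $8+7=15$.

\step{Special rounds.} In (R6) the change is at most $57+19=76$, because an edge between a centre and a twin falls under (R5). In (R7) it is at most $21+8+19$, and in (R8) at most $19+19$.
\end{proof}

It remains to show that the core grows slowly.

\begin{lemma}\label{red}
$12|Z|\le7e(R)+8\mu+20q$.
\end{lemma}

\begin{proof}
Let $c$ be the number of centres and $c'$ the number of centres with an arm in $Z$. Let $\pi$ be the number of pairs of partners, and $\kappa$ the number of components of $R$ containing an inner vertex. With $\ell$ as in the previous proof, put
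$$\Theta=12|Z|+6c+3c'+7(\pi+\ell)+8(\kappa-\mu).$$
Then $\Theta\ge12|Z|-8\mu$, and initially $\Theta=0$.

We first bound the effect on $\Theta$ of fixing a vertex, including all consequences except a possible decrease of $\ell$. For a centre it is at most 6. For a tip it is at most $12+6$. For a single, a double or a twin it is at most $12+8=20$. For a leaf it is at most 15. Indeed, if the leaf is an arm of a centre, then this centre has no extra neighbour by (P2). So either it gets its first arm in $Z$, which adds 3, or it already has one and is fixed, which adds $12-6-3=3$.

Turning vertices into hubs does not increase $\Theta$. Hence all blue rounds together increase $\Theta$ by at most $20q$. We check that a red round increases it by at most 7.
\begin{itemize}
\item In (R2), and in (R11) for two singles, the change is 7.
\item In (R3), and in (R11) for a double, it is $-7+6+8=7$.
\item In (R4) it is at most 7 if no vertex is fixed, and at most $20-3\cdot7$ otherwise.
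\item In (R5) it is at most $-7+7+6$.
\item In (R9) with $u$ a double it is at most $12-7$, as $\kappa-\mu$ does not change. In (R10) with $v$ a single it is at most 6.
\item In the remaining cases of (R9) and (R10), both ends lie in red components containing inner vertices, so $\kappa-\mu$ decreases by one. The change is at most $15-8=7$ in (R9) and at most $6+6-8$ in (R10).\qedhere
\end{itemize}
\end{proof}

\section{Proof of Theorem \ref{lower}}\label{seclower}

If $k\ge6m$, then $(\emptyset,\emptyset)$ is a safe pair in the empty position, and Lemma \ref{ending} gives $\rr(P_k,P_n)\ge3n/2+k-8m-2$. If $k<6m$, then $k=O(\sqrt n)$ and we use \eqref{old}. This proves the first assertion.

Now let $4n/5\le k\le n$. We may assume that $n$ is large. Put $\delta=n/900$. Painter plays the opening in Stages 1 and 2 and abandons it in Stage 3. The moments of change are determined by the conditions
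\begin{align}
e(R)&\ge k+0.51n,\label{c1}\\
x+2\mu&\ge2\delta,\label{c2}\\
p&\ge n/2-6\delta-11,\label{c3}\\
p+g+\mu&\ge n/2+\delta.\label{c4}
\end{align}
We will see that throughout the opening
\begin{equation}\label{small}
e(R)\le k+0.51n+1\qquad\text{and}\qquad 8\mu+20q\le280\delta+480.
\end{equation}
By Lemma \ref{red} and the assumption $5k\ge4n$, these inequalities imply
$$12|Z|\le7k+3.89n\le12k-0.11n,$$
and hence $|Z|\le k-6m$.

\step{Stage 1.} Painter follows the opening until one of \eqref{c1}, \eqref{c2}, \eqref{c3} holds.

After every round of this stage, including the last, we have $x+2\mu\le2\delta+3$ and $p\le n/2-6\delta-10$. Since $q\le2x$, the inequalities \eqref{small} hold. Moreover, Lemma \ref{count}(iii) gives
$$2|A|+\sigma(A)\le(n-12\delta-20)+(12\delta+18)=n-2.$$
So the pair $(A,Z)$ is safe throughout the stage, and the game does not end in it.

If one of \eqref{c1}, \eqref{c2}, \eqref{c4} holds at the end of the stage, Painter puts $S=A$ and goes directly to Stage 3. Otherwise \eqref{c3} holds, and she goes to Stage 2.

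\step{Stage 2.} Painter continues the opening until \eqref{c1} or \eqref{c4} holds.

A round increases $p+g+\mu$ by at most one. Thus after every round of this stage $p+g+\mu\le n/2+\delta+1$ and, in view of \eqref{c3},
$$g+\mu\le7\delta+12.$$
Since $q\le2g$, the inequalities \eqref{small} hold again. By Lemma \ref{blue},
\begin{align*}
8\big(2|H|+\sigma(H)\big)&\le15(p+g)+61g\le\frac{15}2n+442\delta+747\\
&=8n-8\delta+747\le8(n-2).
\end{align*}
So the pair $(H,Z)$ is safe throughout the stage, and the game does not end in it. At the end of the stage Painter puts $S=H$.

\step{Stage 3.} The pair $(S,Z)$ is safe, and one of the following cases occurs.

\step{Case 1.} Condition \eqref{c1} holds.

Painter colours all further edges blue. The game can end only with a blue $P_n$, so it lasts at least $k+1.51n-1\ge k+3n/2+\delta$ rounds.

\step{Case 2.} $S=A$ and \eqref{c2} holds.

By Lemma \ref{count}(ii) we have $\mu+(n+\eta(S))/2\ge n/2+\delta$. Painter plays according to Lemma \ref{ending}.

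\step{Case 3.} Condition \eqref{c4} holds.

By Lemma \ref{count}(i) we have $\mu+e(B)-s(S)\ge n/2+\delta$. Again Painter plays according to Lemma \ref{ending}.

\medskip
In every case the game lasts at least
$$k+\frac32n+\delta-8m-2=\Big(\frac32+\frac1{900}\Big)n+k-O(\sqrt n)$$
rounds. For $k=n$ and $n$ large this exceeds $2.501n$. This proves Theorem \ref{lower} and answers Question \ref{conlon}.\qed

\end{document}
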